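\documentclass[parskip=half,bibliography=totoc]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
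\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classification of generalized Einstein metrics
on 3-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification, due to Cort\'es and
Krusche, of left-invariant generalized Einstein structures on three-dimensional
Lie groups, in every signature and for every left-invariant divergence. We write
the Ricci curvature for zero divergence as a difference of two adjugate matrices.
The Einstein equation then makes two matrix products skew-symmetric, whatever the
divergence may be, and this observation replaces the discussion of normal forms.
The solutions fall into six explicit families.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Hitchin's generalized geometry \cite{H} the tangent bundle of a manifold $M$ is
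replaced by $TM\oplus T^*M$, with a bracket twisted by a closed three-form $H$.
A generalized metric on this bundle and a divergence operator $\delta$ determine a
Ricci curvature \cite{G,GSt}. Its vanishing is called the generalized Einstein
equation, and it occurs among the field equations of supergravity \cite{CSW}.

For left-invariant data on a Lie group the equation is algebraic. Cort\'es and
Krusche \cite{CK} found all its solutions in dimension three. They bring the Lie
bracket to one of five normal forms in the unimodular case and to one of two forms
in the non-unimodular case. Then they compute the Dorfman coefficients and the
eighteen Ricci components and solve the resulting quadratic systems, first for
$\delta=0$ and afterwards in general. Cort\'es and David \cite{CD} extended this
method to odd exact Courant algebroids. Cort\'es, Freibert and Galdeano \cite{CFG}
rewrote the equation in terms of adjoint operators in any dimension and obtained
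classification results for Riemannian metrics and, under additional hypotheses,
for Lorentzian metrics with $\delta=0$. We know of no other proof of the full
three-dimensional classification.

The purpose of this paper is to derive that classification from a single matrix
identity. To state it, let $\g$ be a three-dimensional real Lie algebra. Up to
isomorphism the unknowns are a scalar product $g$ on $\g$, a three-form $H$ and a
linear form $\delta$ on $\g\oplus\g^*$, see Section~\ref{metric:sec}. An
orientation gives a metric volume form $\vol$ and a cross product,
$g(x\times y,z)=\vol(x,y,z)$. We define $h\in\R$ and $d_+,d_-\in\g$ by
\begin{equation}\label{data:eq}
 H=h\vol,\qquad \delta(x\pm gx)=g(d_\pm,x)\quad(x\in\g).
\end{equation}
A \emph{Witt basis} is a basis $(k,e,l)$ with $g(e,e)=g(k,l)=1$ and all other
products zero. When one is used, we orient $\g$ so that $\vol(e,k,l)=1$. The center
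of $\g$ is denoted by $\z$.

\begin{thm}\label{main:thm}
The triple $(H,g,\delta)$ is generalized Einstein if and only if, after replacing
$g$ by $-g$ if necessary and for a suitable orientation, it is of one of the
following types. In \textup{(III)--(VI)} the basis $(k,e,l)$ is a Witt basis and
the bracket not displayed is zero.
\begin{enumerate}
\item[\textup{(I)}] $h\neq0$, and either $[x,y]=h\,x\times y$ and $d_+=0$, or
 $[x,y]=-h\,x\times y$ and $d_-=0$.
\item[\textup{(II)}] $H=0$, and for some $a\in\g$
 \[ [x,y]=g(a,x)\,a\times y-g(a,y)\,a\times x,\qquad a\times d_+=a\times d_-=0.\]
\item[\textup{(III)}] $H=0$ and
 \[ [e,k]=sk,\quad [l,e]=sl+\mu k,\quad s\mu\neq0,\qquad d_+=d_-=-2se.\]
\item[\textup{(IV)}] $H=0$ and
 \[ [l,k]=\rho k,\quad [l,e]=\lambda e+\mu k,\quad\rho\neq0,\qquad
 d_+,d_-\in-\frac{\lambda^2+\rho^2}{\rho}\,k+\z.\]
\item[\textup{(V)}] $H=0$, $\delta=0$ and
 \[ [e,k]=\theta(k-l),\quad [e,l]=\theta(k+l),\quad\theta>0.\]
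\item[\textup{(VI)}] $h=\lambda+\rho>0$ and
 \[ [e,k]=\lambda k+\nu l,\quad [e,l]=\mu k+\rho l,\quad\lambda\nu=\rho\mu=0,
 \qquad d_\pm=-he+z_\pm,\]
 where $z_\pm\in\z$ and $\lambda z_+=\rho z_-=0$.
\end{enumerate}
\end{thm}

The table in Section~\ref{table:sec} matches these families with the explicit
lists in \cite{CK}. The summary given there as Theorems~1.2--1.5 is recovered as
follows. Here $\tau=\tr\circ\ad$, and $\uu=\ker\tau$ is the unimodular kernel.

\begin{thm}\label{summary:thm}
\begin{enumerate}
\item A \textbf{divergence-free} solution on a \textbf{unimodular} Lie algebra is
of type \textup{(I)} or \textup{(II)}. In type \textup{(I)}, $H\neq 0$, the metric
has constant non-zero curvature, and $\g$ is $\mathfrak{so}(3)$ or
$\mathfrak{so}(2,1)$ according as $g$ is definite or not. In type \textup{(II)},
$H=0$, the metric is flat, and $\g$ is $\R^3$ \textup{(}$g$ arbitrary\textup{)},
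$\mathfrak e(2)$ \textup{(}$g$ definite on $[\g,\g]$\textup{)},
$\mathfrak e(1,1)$ \textup{(}$g$ indefinite on $[\g,\g]$\textup{)} or
$\mathfrak{heis}$ \textup{(}$g$ indefinite\textup{)}.
\item A \textbf{divergence-free} solution on a \textbf{non-unimodular} Lie algebra
is of type \textup{(V)}. Thus $H=0$, $g$ is indefinite and non-degenerate on $\uu$,
and $\g\cong\R\ltimes_A\R^2$ with
$A=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. The metric is a
Ricci soliton of non-constant curvature.
\item Every \textbf{unimodular} Lie algebra of dimension three carries solutions
with $\delta=0$ and solutions with $\delta\neq0$.
\item For a solution with \textbf{non-zero divergence} on a \textbf{non-unimodular}
Lie algebra $\R\ltimes_A\R^2$ there are two possibilities. Either $\uu$ is
non-degenerate, $H\neq0$ and one can take $A=\diag(1,\sigma)$ with
$-1<\sigma\le1$; or $\uu$ is degenerate, $H=0$ and $A$ has real eigenvalues. All
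these matrices $A$ with $\tr A\neq 0$ occur.
\end{enumerate}
\end{thm}

In Section~\ref{general:sec} we obtain the Ricci curvature from its definition by
taking one trace. This gives the formula of \cite[Theorem~1.1]{CK}, which is the
left-invariant case of the expression used as a definition by \v{S}evera and
Valach \cite{SV}; the agreement of the various definitions is treated in general in
\cite{CPR}. Nothing in that section is new. It is included so that no step has to
be quoted.

The simplification takes place in Section~\ref{class:sec}. We write the
Levi-Civita connection of $g$ as $\nabla_xy=(Sx+t\times x)\times y$ with $S$
symmetric, and put $J_x=x\times\cdot$ and $T=\frac h2+J_t$.
Proposition~\ref{key:prop} turns the Einstein equation into
\[ 2\eps(\adj S-\adj T)=(S+T)^*J_{d_+}=-J_{d_-}(S-T^*),\]
where $\adj$ is the adjugate and $\eps$ the sign of $\det g$. Multiplying by $S+T$
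on the right, or by $S-T$ on the left, produces a skew-symmetric endomorphism. If
$t$ is zero or null, this shows at once that the solution is of type (I) or (II),
or that $S$ and $T$ kill a common null vector. What remains is one triangular
$3\times3$ matrix and, for non-null $t$, one $2\times2$ matrix. The normal forms of
symmetric endomorphisms of Minkowski space are not used, and $\delta=0$ needs no
separate treatment.

Encoding the bracket by means of the cross product follows Milnor \cite{M}, as in
\cite{CK}. The splitting into a symmetric part and a vector is classical in the
theory of Bianchi types \cite{EM}. For $T=0$ and positive definite $g$, the
adjugate formula is Milnor's expression for the principal Ricci curvatures
\cite[Theorem~4.3]{M}.

In Section~\ref{riem:sec} we single out the solutions with Riemannian divergence.
They include a family of flat metrics that is missing from the corresponding
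statement in the arXiv version of \cite{CK}, to whose numbering we refer
throughout.

\section{Generalized Ricci curvature on Lie groups}\label{general:sec}

In this section $\g$ is a real Lie algebra of dimension $n\ge2$ and
$H\in\bigwedge^3\g^*$ is closed. Left-invariant objects on a corresponding Lie
group are identified with their values at the neutral element.

\subsection{Generalized metrics}\label{metric:sec}

The space $E=\g\oplus\g^*$ carries the scalar product
$\langle x+\xi,y+\eta\rangle=\frac12(\xi(y)+\eta(x))$ and the Dorfman bracket
\[ [x+\xi,y+\eta]_H=[x,y]-\eta\circ\ad_x+\xi\circ\ad_y+H(x,y,\cdot).\]
The trilinear form $\B=\langle[\cdot,\cdot]_H,\cdot\rangle$ is alternating, since
\begin{equation}\label{B:eq}
 2\B(x+\xi,y+\eta,z+\zeta)=H(x,y,z)+\xi([y,z])+\eta([z,x])+\zeta([x,y]).
\end{equation}

A \emph{generalized metric} is a symmetric involution $\mathcal G$ of $E$ such that
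$\langle\mathcal G\cdot,\cdot\rangle$ is non-degenerate on $\g^*$. Then
$\mathcal G\g^*$ is an isotropic complement of $\g^*$, hence the graph of a
two-form $\beta$. The isometry $x+\xi\mapsto x+\xi-\beta(x,\cdot)$ maps this graph
to $\g$ and, by \eqref{B:eq}, transforms $[\cdot,\cdot]_H$ into
$[\cdot,\cdot]_{H+d\beta}$. Up to isomorphism we may therefore assume that
$\mathcal G$ interchanges $\g$ and $\g^*$. Its eigenspaces are then
\[ E_\pm=\{x^\pm=x\pm gx\mid x\in\g\},\qquad
 \langle x^\pm,y^\pm\rangle=\pm g(x,y),\]
for a non-degenerate symmetric bilinear form $g$ on $\g$. We write $\pr_\pm$ for
the orthogonal projections onto $E_\pm$.

\subsection{Ricci curvature and the Einstein equation}

\begin{mydef}
A left-invariant \emph{Levi-Civita generalized connection} is a linear map
$D:E\to\mathfrak{so}(E_+)\oplus\mathfrak{so}(E_-)$, $u\mapsto D_u$, which is
torsion-free:
\begin{equation}\label{torsion:eq}
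 \langle D_uv,w\rangle+\langle D_vw,u\rangle+\langle D_wu,v\rangle=\B(u,v,w).
\end{equation}
Its \emph{divergence} is $\delta(v)=\tr(u\mapsto D_uv)$, and its
\emph{Ricci curvatures} are
\[ Ric^\pm(u,v)=\tr\big(E_\pm\ni w\mapsto D_wD_uv-D_uD_wv-D_{[w,u]_H}v\big),
 \qquad u\in E_\mp,\ v\in E_\pm.\]
The triple $(H,g,\delta)$ is \emph{generalized Einstein}, or a \emph{solution}, if
$Ric^+$ and $Ric^-$ vanish for such a connection with divergence $\delta$.
\end{mydef}

Replacing $g$ by $-g$ only interchanges $E_+$ and $E_-$, so it preserves solutions.
For $u\in E_\pm$ let $\Gamma_u=\pr_\pm[u,\cdot]_H:E_\mp\to E_\pm$.

\begin{prop}\label{ricci:prop}
Every $\delta\in E^*$ is the divergence of some $D$ as above, and for every such $D$
\[ Ric^\pm(u,v)=\delta(\pr_\pm[u,v]_H)-\tr(\Gamma_v\Gamma_u),
 \qquad u\in E_\mp,\ v\in E_\pm.\]
\end{prop}

\begin{proof}
For $u\in E_\mp$ and $v,w\in E_\pm$, equation \eqref{torsion:eq} is equivalent to
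\begin{equation}\label{mixed:eq}
 D_uv=\pr_\pm[u,v]_H.
\end{equation}
For $u,v,w$ in the same eigenspace it is solved by
\[ \langle D_uv,w\rangle=\tfrac13\B(u,v,w)
 +\tfrac1{n-1}\big(\delta(v)\langle u,w\rangle-\delta(w)\langle u,v\rangle\big),\]
and this connection has divergence $\delta$.

Now let $D$ be arbitrary with divergence $\delta$, and let $u\in E_-$,
$v,w\in E_+$. The endomorphism $F_v:w\mapsto D_wv$ of $E_+$ has trace $\delta(v)$.
By \eqref{mixed:eq} we have $[u,w]_H=D_uw+\Gamma_uw$ and
$D_{\Gamma_uw}v=-\Gamma_v\Gamma_uw$. So $Ric^+(u,v)$ is the trace of
$F_{D_uv}+[F_v,D_u]-\Gamma_v\Gamma_u$, and the commutator does not contribute.
The same argument applies to $Ric^-$.
\end{proof}

Let $\nabla$ be the Levi-Civita connection of $g$, and define $\nabla^\pm$ by
$g(\nabla^\pm_xy,z)=g(\nabla_xy,z)\pm\frac12H(x,y,z)$. We write $\nabla^\pm x$ for
the endomorphism $z\mapsto\nabla^\pm_zx$ of $\g$ and set
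\[ r(x,y)=-\tr(\nabla^-x\circ\nabla^+y).\]

\begin{cor}\label{einstein:cor}
With $d_\pm$ as in \eqref{data:eq}, the triple $(H,g,\delta)$ is a solution if and
only if
\[ r(x,y)=-g(\nabla^+_xy,d_+)=-g(\nabla^-_yx,d_-)\qquad\text{for all }x,y\in\g.\]
\end{cor}

\begin{proof}
By \eqref{B:eq} and the Koszul formula,
$\B(x^\mp,y^\pm,z^\pm)=\pm g(\nabla^\pm_xy,z)$. This is the well-known identity
$\pr_\pm[x^\mp,y^\pm]_H=(\nabla^\pm_xy)^\pm$, compare
\cite[Proposition~3.14]{GSt}. It gives $\Gamma_{y^\pm}z^\mp=-(\nabla^\pm_zy)^\pm$.
Insert both in Proposition~\ref{ricci:prop}.
\end{proof}

We shall also need the ordinary Ricci tensor. The curvature map
$z\mapsto R^g(z,x)y$ equals
$\nabla(\nabla_xy)+[\nabla y,\nabla_x]-\nabla y\circ\nabla x$, and
$\tr\nabla x=\tr(\nabla_x-\ad_x)=-\tau(x)$. Hence
\begin{equation}\label{ordinary:eq}
 Ric^g=r+\nabla\tau\qquad\text{if }H=0.
\end{equation}

\section{Classification in dimension 3}\label{class:sec}

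\subsection{Preliminaries}

From now on $n=3$, so every three-form is closed. Let $\eps=\pm1$ be the sign of
$\det g$. An indefinite $g$ is taken to have signature $(+,+,-)$, so that
$\eps=-1$. We denote by $M^*$ the $g$-adjoint of $M\in\End\g$, by $\adj M$ its
adjugate ($M\adj M=\det M$), and by $x\otimes y$ the endomorphism
$z\mapsto g(y,z)x$. The map $x\mapsto J_x=x\times\cdot$ is an isomorphism from $\g$
onto the skew-symmetric endomorphisms, and $\ker J_x=\R x$ for $x\neq0$. We use the
standard rules of vector algebra:
\begin{gather}
 J_xJ_y=\eps\big(y\otimes x-g(x,y)\big),\qquad \tr(J_xJ_y)=-2\eps g(x,y),
 \label{JJ:eq}\\
 M^*J_xM=J_{(\adj M)x},\qquad Mx\times y+x\times My=(\tr M-M^*)(x\times y),
 \label{MJM:eq}\\
 \adj(c+J_x)=c^2-cJ_x+\eps\,x\otimes x\qquad(c\in\R).\label{adjT:eq}
\end{gather}
The identities \eqref{MJM:eq} say that $M$ acts on $\vol$ by $\det M$ and, as a
derivation, by $\tr M$. One checks \eqref{adjT:eq} by multiplying with $c+J_x$,
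whose determinant is $c^3+\eps c\,g(x,x)$. In a Witt basis,
\begin{equation}\label{witt:eq}
 e\times k=k,\qquad l\times e=l,\qquad k\times l=e.
\end{equation}

As each $\nabla_x$ is skew-symmetric, there is a unique $N\in\End\g$ with
$\nabla_xy=Nx\times y$. We decompose
\[ N=S+J_t,\qquad S=S^*,\quad t\in\g,\qquad\text{and put}\quad s=\tr S.\]
Reversing the orientation changes the signs of $N$ and $h$ and leaves $t$ fixed.

\begin{lem}\label{bracket:lem}
We have $[x,y]=L(x\times y)$ with $L=s-N^*$. Moreover,
\[ \tau=-2\eps g(t,\cdot)\qquad\text{and}\qquad St=st.\]
In particular, $\g$ is unimodular if and only if $t=0$.
\end{lem}

\begin{proof}
The first claim follows from $[x,y]=Nx\times y+x\times Ny$ and \eqref{MJM:eq}.
Since $L=s-S+J_t$, we get $\tau(x)=\tr(LJ_x)=\tr(J_tJ_x)=-2\eps g(t,x)$. Finally,
$\tau$ vanishes on $[\g,\g]=\im L$, so $0=L^*t=st-St$.
\end{proof}

Note that $L$ determines $N$, because $\tr L=2s$. Now set
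\[ c=\tfrac h2,\qquad T=c+J_t,\qquad P=N+c=S+T,\qquad Q=N-c=S-T^*,\]
so that $\nabla^+_xy=Px\times y$ and $\nabla^-_xy=Qx\times y$.

\begin{prop}\label{key:prop}
Let $K=2\eps(\adj S-\adj T)$. Then $(H,g,\delta)$ is a solution if and only if
\begin{equation}\label{E:eq}
 K=P^*J_{d_+}=-J_{d_-}Q.
\end{equation}
For every solution, $KP$ and $Q^*K$ are skew-symmetric.
\end{prop}

\begin{proof}
Since $\nabla^+y=-J_yP$ and $\nabla^-x=-J_xQ$,
\[ r(x,y)=-\tr\big(J_x(S-T^*)J_y(S+T)\big).\]
The two mixed terms cancel, as one sees by taking the adjoint in one of them:
$\tr(J_xT^*J_yS)=\tr(SJ_yTJ_x)=\tr(J_xSJ_yT)$. By \eqref{MJM:eq} and
\eqref{JJ:eq}, the other two give
\[ r(x,y)=-\tr\big(J_xJ_{(\adj S)y}\big)+\tr\big(J_xJ_{(\adj T)y}\big)=g(x,Ky).\]
Furthermore $g(Px\times y,d_+)=-g(x,P^*J_{d_+}y)$ and
$g(Qy\times x,d_-)=g(x,J_{d_-}Qy)$. Thus Corollary~\ref{einstein:cor} becomes
\eqref{E:eq}. It implies that $KP=P^*J_{d_+}P$ and $Q^*K=-Q^*J_{d_-}Q$, and these
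are skew-symmetric.
\end{proof}

In the next two subsections we determine all solutions except those satisfying
\begin{equation}\tag{$*$}\label{star:eq}
 \begin{gathered}
 H=0,\qquad Nk=N^*k=0\ \text{ for a null vector }k\neq0,\\
 \text{and $N$ is not a symmetric endomorphism of rank}\le1.
 \end{gathered}
\end{equation}
These are treated in Section~\ref{null:sec}.

\subsection{Unimodular Lie groups}

\begin{prop}\label{unimod:prop}
A solution with $t=0$ is of type \textup{(I)} or \textup{(II)} or satisfies
\eqref{star:eq}. Conversely, all triples of types \textup{(I)} and \textup{(II)}
are solutions.
\end{prop}

\begin{proof}
Here $K=2\eps(\adj S-c^2)$, $P=S+c$ and $Q=S-c$ are symmetric and commute. For a
solution, $KP$ and $KQ$ are therefore both symmetric and skew-symmetric. Hence
\[ KP=KQ=0,\qquad\text{that is,}\qquad cK=KS=0.\]

Let $c\neq0$. Then $K=0$, that is $\adj S=c^2$. Multiplying by $S$ shows that $S$
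is scalar, so $S=\pm c$ and $L=\pm h$. If $S=c$, then $P=h$, $Q=0$, and
\eqref{E:eq} is equivalent to $d_+=0$. If $S=-c$, it is equivalent to $d_-=0$.
This is type (I).

Let $c=0$. Then $KS=0$ says that $\det S=0$. If $S$ has rank at most one, then
$S=a\otimes a$ for a suitable orientation. In that case $K=0$, and \eqref{E:eq} is
equivalent to $a\times d_\pm=0$. This is type (II). If $S$ has rank two, with
kernel $\R k$, then $K$ is symmetric with image $\R k$, hence a non-zero multiple
of $k\otimes k$. As $\tr K=\tr(SJ_{d_+})=0$, the vector $k$ is null, and
\eqref{star:eq} holds.
\end{proof}

\subsection{Non-unimodular Lie groups}

Now $t\neq0$, and the unimodular kernel $\uu=t^\perp$ is degenerate precisely when
$t$ is null.

\begin{prop}\label{deg:prop}
A solution for which $t\neq0$ is null satisfies \eqref{star:eq}.
\end{prop}

\begin{proof}
Since $St=st$, the symmetric endomorphism $S$ preserves the flag
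$\R t\subset t^\perp\subset\g$ and acts by $s$ on $\R t$ and on $\g/t^\perp$. Its
trace is $s$, so it acts by $-s$ on $t^\perp/\R t$. Therefore $(\adj S)t=-s^2t$,
and with \eqref{adjT:eq} we obtain
\[ Kt=K^*t=-2\eps(s^2+c^2)t,\qquad Pt=P^*t=(s+c)t,\qquad Qt=Q^*t=(s-c)t.\]
Thus $KP$ and its adjoint have the same eigenvalue on $t$. This eigenvalue is zero,
because $KP$ is skew-symmetric. The same holds for $Q^*K$. So
$(s^2+c^2)(s\pm c)=0$, which gives $s=c=0$ and $Nt=N^*t=0$. As $t\neq0$, the
endomorphism $N$ is not symmetric.
\end{proof}

\begin{prop}\label{nondeg:prop}
The solutions with $g(t,t)\neq0$ are exactly the triples of types \textup{(V)} and
\textup{(VI)}.
\end{prop}

\begin{proof}
Write $t=\theta e$ with $\theta>0$ and $g(e,e)=\pm1$, and write
$d_\pm=\alpha_\pm e+z_\pm$ with $z_\pm\in\uu$. The endomorphisms $S,T,P,Q,K$ and
$J_e$ preserve both summands of $\g=\R e\oplus\uu$, whereas $J_{z_\pm}$
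interchanges them. Hence \eqref{E:eq} splits into
\begin{gather}
 K=\alpha_+P^*J_e=-\alpha_-J_eQ,\label{diag:eq}\\
 J_{z_+}P=J_{z_-}Q=0.\label{off:eq}
\end{gather}
We mark restrictions to $\uu$ by the index $0$. We have $Se=se$, $Te=ce$ and
$\tr S_0=0$. On $\R e$, equation \eqref{diag:eq} says that $Ke=0$, that is
\begin{equation}\label{det:eq}
 \det S_0=c^2+\eps g(t,t).
\end{equation}
If $\uu$ were definite, the left side would be non-positive and the right side
positive. So $\uu$ is Lorentzian, $\eps=-1$, and $e$ belongs to a Witt basis
$(k,e,l)$.

In the basis $(k,l)$ of $\uu$ we have $J:=J_e|_\uu=\diag(1,-1)$, and taking the
adjoint interchanges the diagonal entries of a matrix. Thus, for some
$\mu,\nu\in\R$,
\[ S_0=\begin{pmatrix}0&\mu\\-\nu&0\end{pmatrix},\qquad
 T_0=\begin{pmatrix}c+\theta&0\\0&c-\theta\end{pmatrix},\qquad
 A:=\ad_e|_\uu=L_0J=\begin{pmatrix}\theta+s&\mu\\ \nu&\theta-s\end{pmatrix},\]
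and $[k,l]=Le=0$. From $K_0=-2(s\adj S_0-c\adj T_0)=2sS_0+hT_0^*$ we get
\[ K_0=\begin{pmatrix}h(c-\theta)&2s\mu\\-2s\nu&h(c+\theta)\end{pmatrix},\qquad
 P_0^*J=-JQ_0=\begin{pmatrix}c-\theta&-\mu\\-\nu&-(c+\theta)\end{pmatrix}\neq0.\]
So \eqref{diag:eq} holds if and only if $\alpha_+=\alpha_-=:\alpha$ and
\begin{equation}\label{five:eq}
 \begin{gathered}
 \mu\nu=c^2-\theta^2,\\
 (h-\alpha)(c-\theta)=(h+\alpha)(c+\theta)=(2s+\alpha)\mu=(2s-\alpha)\nu=0,
 \end{gathered}
\end{equation}
the first equation being \eqref{det:eq}. We are free to interchange $k$ and $l$,
reversing the orientation. This interchanges $\mu$ and $\nu$ and changes the sign
of $c$.

\textbf{Case 1: $\mu\nu\neq0$.} Then $c\neq\pm\theta$, and \eqref{five:eq} is
equivalent to $h=\alpha=s=0$ and $\mu\nu=-\theta^2$. We may assume $\mu>0$.
Rescaling $k$ and $l$ by reciprocal factors, we arrange $\mu=-\nu=\theta$. Now
$P_0=Q_0=\theta\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ has rank
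two, so \eqref{off:eq} means $z_\pm=0$. This is type (V).

\textbf{Case 2: $\mu\nu=0$.} Then $c=\pm\theta$, and we may assume $c=\theta$. With
$\lambda=\theta+s$ and $\rho=\theta-s$, the system \eqref{five:eq} becomes
\[ h=-\alpha=\lambda+\rho>0,\qquad\lambda\nu=\rho\mu=0.\]
(These conditions in turn imply $\mu\nu=0$.) Here $\z=\ker A$ and
\[ Pe=\lambda e,\quad P_0=\begin{pmatrix}h&\mu\\-\nu&0\end{pmatrix},\qquad
 Qe=-\rho e,\quad Q_0=\begin{pmatrix}0&\mu\\-\nu&-h\end{pmatrix}.\]
If $\lambda\neq0$, then $P$ has rank at least two, and $J_{z_+}P=0$ means $z_+=0$.
If $\lambda=0$, then $\mu=0$ and $\im P=\R(hk-\nu l)=\ker A$, so that $J_{z_+}P=0$
means $z_+\in\z$. Likewise, $J_{z_-}Q=0$ means $z_-=0$ if $\rho\neq0$, and it means
$z_-\in\im Q=\R(\mu k-hl)=\z$ if $\rho=0$. This is type (VI).

Conversely, triples of types (V) and (VI) have $t=\frac12(\tr A)e$ by
Lemma~\ref{bracket:lem}, and the equivalences above show that they are solutions.
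\end{proof}

\subsection{Solutions with a null kernel vector}\label{null:sec}

\begin{prop}\label{null:prop}
The solutions satisfying \eqref{star:eq} are exactly the triples of types
\textup{(III)} and \textup{(IV)}.
\end{prop}

\begin{proof}
Complete $k$ to a Witt basis $(k,e,l)$. In this basis the adjoint of a matrix is
its reflection in the antidiagonal. The condition $Nk=N^*k=0$ means that
\[ N=\begin{pmatrix}0&-\lambda&-\mu\\0&s&\rho\\0&0&0\end{pmatrix},
 \quad\text{so that}\quad
 S=\begin{pmatrix}0&\frac{\rho-\lambda}2&-\mu\\[2pt]0&s&\frac{\rho-\lambda}2\\[2pt]
 0&0&0\end{pmatrix},\quad t=\frac{\lambda+\rho}2\,k.\]
By Lemma~\ref{bracket:lem} and \eqref{witt:eq}, this is equivalent to
\begin{equation}\label{nullbracket:eq}
 [e,k]=sk,\qquad[l,k]=\rho k,\qquad[l,e]=sl+\lambda e+\mu k.
\end{equation}
We have $\adj S=\big(\frac14(\rho-\lambda)^2+\mu s\big)k\otimes k$ and
$\adj T=-t\otimes t$, whence
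\[ K=-(\lambda^2+\rho^2+2\mu s)\,k\otimes k.\]
Since $K$ is symmetric and $P=Q=N$, equation \eqref{E:eq} says that $d=d_+$ and
$d=d_-$ both solve $J_dN=-K$, that is
\begin{equation}\label{d:eq}
 d\times(se-\lambda k)=0,\qquad d\times(\rho e-\mu k)=(\lambda^2+\rho^2+2\mu s)k.
\end{equation}

\textbf{Case 1: $s\neq0$.} From $St=st$ and $Sk=0$ we get $t=0$, so
$\rho=-\lambda$. Passing to the Witt basis in which $e$ is replaced by the
eigenvector $e-\frac\lambda sk$ of $N$, we arrange $\lambda=\rho=0$. Then
$\mu\neq0$ by \eqref{star:eq}, and the only solution of \eqref{d:eq} is $d=-2se$.
This is type (III).

\textbf{Case 2: $s=0$.} By \eqref{star:eq}, $(\lambda,\rho)\neq(0,0)$. If $\rho=0$,
then \eqref{d:eq} gives $d\times k=0$ and $\lambda^2k=0$, which is impossible. So
$\rho\neq0$, and $d=-\rho^{-1}(\lambda^2+\rho^2)k$ solves \eqref{d:eq}. The
associated homogeneous system has the solution space $0$ if $\lambda\neq0$ and
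$\R(\rho e-\mu k)$ if $\lambda=0$. In both cases this is the center of
\eqref{nullbracket:eq}. This is type (IV).

Conversely, the brackets in (III) and (IV) have the form \eqref{nullbracket:eq} and
satisfy \eqref{star:eq}, and the given vectors $d_\pm$ solve \eqref{d:eq}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Combine Propositions~\ref{unimod:prop}, \ref{deg:prop}, \ref{nondeg:prop} and
\ref{null:prop}. All the listed brackets are indeed Lie brackets: the first is a
multiple of the cross product, and the others define semidirect products
$\R\ltimes\R^2$. In type (II) with $a\neq0$ the abelian ideal is $a^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{summary:thm}]
Types (I)--(III) are unimodular, types (V) and (VI) are not, and type (IV) is
unimodular exactly when $\lambda+\rho=0$. In (III), (IV) and (VI) we have
$\delta\neq0$; for (IV) and (VI) note that $k$, respectively $e$, is not central.
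So the divergence-free solutions are those named in parts 1 and 2.

1. In type (I), $\ad$ identifies $\g$ with $\mathfrak{so}(\g,g)$. Moreover
$\nabla_x=\frac12\ad_x$, so $R^g(x,y)z=\frac{h^2}4\,z\times(x\times y)$. By
\eqref{JJ:eq} the sectional curvature is the constant $\eps h^2/4$. In type (II)
the operators $\nabla_x=g(a,x)J_a$ commute, and they vanish for
$x\in[\g,\g]\subset a^\perp$. Hence $g$ is flat. If $a=0$, then $\g$ is abelian.
Otherwise $\g=\R\ltimes a^\perp$, where $\R$ acts by $J_a|_{a^\perp}$. This
endomorphism is non-zero and trace-free, with square $-\eps g(a,a)$. So $\g$ is
$\mathfrak e(2)$, $\mathfrak e(1,1)$ or $\mathfrak{heis}$ according as $a^\perp$ is
definite, Lorentzian or degenerate. In the first two cases $[\g,\g]=a^\perp$.

2. In type (V) we have $r=0$, so \eqref{ordinary:eq} gives $Ric^g=\nabla\tau$. As
$\tau$ is closed, this is a steady Ricci soliton equation. Here
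$\tau=2\theta g(e,\cdot)$ and $\nabla e=-J_eN$, where $N$ kills $e$ and is
invertible on $\uu$. Thus $Ric^g$ has rank two, and the curvature is not constant.

3. The six Lie algebras in part 1 are all the unimodular ones of dimension three
\cite[Section~4]{M}. Each occurs in type (I) or (II), and there the admissible
divergences form a non-zero vector space.

4. The solution is of type (VI), with $\uu=e^\perp$, or of type (IV) with
$\lambda+\rho\neq0$ and $\uu=k^\perp$. In type (VI), $A$ is triangular with
diagonal entries $\lambda,\rho$, and it is diagonal if $\lambda=\rho$. So $A$ is
diagonalizable. Dividing it by an eigenvalue of maximal modulus gives
$\diag(1,\sigma)$ with $-1<\sigma\le1$. The choice $\lambda=1$, $\rho=\sigma$,
$\mu=\nu=0$ realizes every such $\sigma$. In type (IV),
$A=\left(\begin{smallmatrix}\rho&\mu\\0&\lambda\end{smallmatrix}\right)$ with
$\rho\neq0$. Every matrix with real eigenvalues and non-zero trace is conjugate to
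one of these.
\end{proof}

\subsection{Riemannian divergence}\label{riem:sec}

The \emph{Riemannian divergence} is $\delta(x+\xi)=\tr\nabla x=-\tau(x)$.

\begin{cor}\label{riem:cor}
The solutions with Riemannian divergence are those of types \textup{(I)} and
\textup{(II)} with $\delta=0$, those of type \textup{(IV)} with
$\lambda\in\{0,\rho\}$ and $d_\pm=-(\lambda+\rho)k$, and those of type
\textup{(VI)} with $z_\pm=0$.
\end{cor}

\begin{proof}
The condition is $d_+=d_-=2\eps t$. It reads $\delta=0$ in types (I)--(III),
$d_\pm=-(\lambda+\rho)k$ in type (IV), $d_\pm=-2\theta e$ in type (V) and
$d_\pm=-he$ in type (VI). This excludes (III) and (V). In (IV), since
$\R k\cap\z=0$, it requires $\lambda^2+\rho^2=\rho(\lambda+\rho)$.
\end{proof}

\begin{rem}
The solutions of type (IV) with $\lambda=\rho$ in Corollary~\ref{riem:cor} are
Ricci-flat by \eqref{ordinary:eq}, hence flat. For $\mu=0$ they live on the Lie
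algebras studied by Nomizu \cite{N}. They are absent from
\cite[Proposition~3.17]{CK}. The reason is a sign in the proof of
\cite[Proposition~3.7]{CK}, where $[w_2+w_3,w_2-w_3]$ should equal $+2[w_3,w_2]$.
In the notation of that paper, non-unimodularity is then $\lambda\neq\rho$ rather
than $\lambda\neq-\rho$. Also, the term $\nabla\tau$ in
\cite[Corollary~2.30]{CK} should carry the sign given by \eqref{ordinary:eq}.
Neither point affects Theorems~1.1--1.5 of \cite{CK}.
\end{rem}

\section{Table}\label{table:sec}

The table lists the Lie algebras in each family and the corresponding statements of
\cite{CK}. The symbols $L_3,L_4,L_5$ denote the non-diagonalizable normal forms of
$L$ used there.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|l|}
\hline
type & Lie algebra & $H$ & $\delta$ & in \cite{CK}\\
\hline
(I) & $\mathfrak{so}(3)$, $\mathfrak{so}(2,1)$ & $\neq0$ & may vanish
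 & Thms.\ 3.4, 3.12\\
(II) & $\R^3$, $\mathfrak e(2)$, $\mathfrak e(1,1)$, $\mathfrak{heis}$ & $0$
 & may vanish & Thms.\ 3.4, 3.12\\
(III) & $\mathfrak e(1,1)$ & $0$ & $\neq0$
 & Thm.\ 3.12 ($L_3$, $L_4$, $\alpha\neq0$)\\
(IV), $\lambda=-\rho$ & $\mathfrak e(1,1)$ & $0$ & $\neq0$
 & Thm.\ 3.12 ($L_5$)\\
(IV), $\lambda\neq-\rho$ & $\R\ltimes_A\R^2$, real eigenvalues & $0$ & $\neq0$
 & Prop.\ 3.16\\
(V) & $\R\ltimes_A\R^2$, eigenvalues $1\pm i$ & $0$ & $0$ & Thm.\ 3.8\\
(VI) & $\R\ltimes_A\R^2$, $A=\diag(1,\sigma)$ & $\neq0$ & $\neq0$
 & Prop.\ 3.15\\
\hline
\end{tabular}
\end{center}

\end{document}
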